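\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,bbm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\one}{\mathbbm{1}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\newenvironment{psmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\begin{document}

\title{A short proof of the geometric summation formula for quadrics}
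\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hsu's Poisson summation formula, with geometric boundary terms, for split quadric cones over number fields. Both the local and the global theory are reduced to one Weyl reflection, which exchanges two hyperbolic planes. Invariance under this reflection follows from two applications of the classical Poisson summation formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a number field $E$, with adele ring $\A$ and discriminant $D$, and a nontrivial character $\psi$ of $E\backslash\A$. For $\ell\ge0$ equip $V_\ell:=\GG_a^{2\ell}$ with the split form $Q(\xi)=\xi_1\xi_2+\cdots+\xi_{2\ell-1}\xi_{2\ell}$. Write $X_\ell$ for the cone $Q=0$ and $X_\ell^\circ$ for the complement of its vertex.

When $\ell\ge2$, the minimal representation $\sigma_\ell$ of $\Or_{V_{\ell+1}}(\A)$ is realized on a Schwartz space $\cS(X_\ell(\A))$ of functions on $X_\ell^\circ(\A)$. The element $w_{\ell+1}$ that exchanges the last two coordinates acts by the Fourier transform of the cone,
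\[
\mathcal{F}_{X_\ell}:=\sigma_\ell(w_{\ell+1}).
\]
The sum of a Schwartz function over $X_\ell^\circ(E)$ becomes invariant under $\mathcal{F}_{X_\ell}$ only after one adds boundary terms coming from the vertex.

For $\ell\ge3$, and building on \cite{BK,GHL}, these terms were written as residues of Eisenstein series in \cite[Theorem 1.6]{Hsu21}. Gurevich and Kazhdan \cite{GK24} described them geometrically over function fields. Over number fields, Getz \cite{Getz} computed the truncated theta lift of the trivial representation of $\SL_2(\A)$ and obtained a geometric formula on an auxiliary space of test functions. Hsu \cite{Hsu26} then showed that this formula descends to $\cS(X_\ell(\A))$. His argument combines the formula of Getz, the Eisenstein formula, and the structure of the modules of germs at the vertex, and it compares the two local Fourier transforms by global methods. We prove Hsu's theorem without these inputs.

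The statement involves boundary maps
\begin{align*}
d_\ell&:\cS(X_\ell(\A))\longrightarrow\cS(X_{\ell-1}(\A)),&c_\ell&:\cS(X_\ell(\A))\longrightarrow\CC\qquad(\ell\ge2),\\
a_2&:\cS(X_2(\A))\longrightarrow\CC,&d_1,d_1'&:\cS(X_1(\A))\longrightarrow\CC,
\end{align*}
which record the asymptotics of a function at the vertex. They are defined in \S\ref{sec:boundary}. Let $\zeta$ be the completed zeta function of $E$, let $|\infty|$ be the number of infinite places, and put
\[
\kappa:=\Res_{s=1}\zeta(s),\qquad \kappa':=\frac{d}{ds}\,s\zeta(s)\Big|_{s=0},\qquad \lambda_i:=|D|^{\frac{(4-\ell-i)(\ell-i)}{2}}.
\]
For $f\in\cS(X_\ell(\A))$ set $f_\ell:=f$ and $f_i:=d_{i+1}\circ\cdots\circ d_\ell(f)$ for $1\le i<\ell$, and define
\begin{align}\label{eq:Theta}
\begin{split}
\Theta_\ell(f):={}&\sum_{i=1}^{\ell}\lambda_i\sum_{\xi\in X_i^\circ(E)}f_i(\xi)+\sum_{i=3}^{\ell}\lambda_i|D|^{i-\frac32}\zeta(i-1)\,c_i(f_i)\\
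&+2^{1-|\infty|}\lambda_2\Big(\kappa'c_2(f_2)+|D|^{\frac12}\kappa\,a_2(f_2)\Big)+\lambda_0\,\zeta(2)\,(d_1+d_1')(f_1).
\end{split}
\end{align}

\begin{thm}\label{thm:main}
Let $\ell\ge2$ and $f\in\cS(X_\ell(\A))$. The sums in \eqref{eq:Theta} converge absolutely, and
\[
\Theta_\ell(f)=\Theta_\ell(\mathcal{F}_{X_\ell}(f)).
\]
More generally, $\Theta_\ell$ is invariant under $\sigma_\ell(\Or_{V_{\ell+1}}(E))$.
\end{thm}

The displayed identity is \cite[Theorem 1.2]{Hsu26} with the terms regrouped. One point about the normalization of $d_\ell$ in that paper is clarified in the remark after Lemma \ref{lem:unique}.

The idea of the proof is to avoid $w_{\ell+1}$. The orthogonal group is generated by a parabolic subgroup, whose action is explicit, and the element $\tau$ that exchanges the last two hyperbolic planes. Fix a nonzero value of the coordinate $\xi_{2\ell-1}$. The corresponding slice of the cone is a vector space, and $\tau$ acts on these slices by ordinary Fourier transforms. This has two consequences.
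\begin{itemize}
\item Locally, $\tau$ acts unitarily. Schur's lemma then identifies the theta lift with $\sigma_\ell$, by the same argument at every place.
\item Globally, the points with $\xi_{2\ell-1}\ne0$ make a $\tau$-invariant contribution, by Poisson summation. The remaining points of $X_\ell$ and all the points of $X_{\ell-1}$ combine into one integral that is visibly symmetric under $\tau$.
\end{itemize}
The constants in \eqref{eq:Theta} are then read off from a single Tate integral in two variables. Besides Poisson summation, Tate's thesis and the Weil representation, we use only a general fact about smooth vectors, stated in \S\ref{ssec:schwartz}.

Several ingredients are borrowed. The link between $\sigma_\ell$ and the theta lift goes back to \cite{GRS}. The operators $I$ and $\partial$ and the functional $\Lambda_\ell$ below are due to Getz. Theorem \ref{thm:Lambda} is essentially the split case of \cite[Theorem 1.1]{Getz}, in the form given in \cite[Theorem 4.5]{Hsu26}. The statements of Proposition \ref{prop:onto} and Lemma \ref{lem:limit} are in \cite{Hsu26}, and our proof of the latter is close to Hsu's. Letting Weyl reflections act by partial Fourier transforms is the method of Kazhdan and Savin \cite{KS}. For $\ell=3$, the formula for $\tau$ on the cone appears in Kazhdan and Polishchuk \cite[\S2]{KP}. Both \cite{KP} and \cite{GK24} also decompose automorphic functionals along a Heisenberg subgroup, which corresponds to our case distinction on $\xi_{2\ell-1}$. Finally, the second half of Lemma \ref{lem:key} is modelled on the classical Fourier expansion of an Epstein zeta function. Our contribution is the proofs of Proposition \ref{prop:onto} and Theorem \ref{thm:Lambda}, and the uniform computation of the constants.

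Notation is fixed in \S\ref{sec:prelim}. In \S\ref{sec:theta} we identify the theta lift with the minimal representation, and in \S\ref{sec:boundary} we compute the boundary maps. The summation formula for the theta lift is proved in \S\ref{sec:global}, and Theorem \ref{thm:main} is deduced in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Let $F$ be a completion of $E$ and $|\cdot|$ its normalized absolute value. If $F$ is nonarchimedean, $\OO$, $\varpi$ and $q$ denote its ring of integers, a uniformizer and the size of the residue field. Assertions about continuity and density in spaces of test functions concern the archimedean places only.

\subsection{Measures and Tate's thesis}

The local zeta function $\zeta_F(s)$ is $(1-q^{-s})^{-1}$, $\pi^{-s/2}\Gamma(s/2)$ or $2(2\pi)^{-s}\Gamma(s)$, according as $F$ is nonarchimedean, real or complex. Call a character of $F$ \emph{standard} if it has conductor $\OO$ or equals $e^{2\pi i\,\mathrm{tr}_{F/\RR}(\cdot)}$. We keep the letter $\psi$ for the local component of $\psi$, and write $\psi(t)=\psi^0(\delta t)$ with $\psi^0$ standard. If $\psi$ is standard we take $\delta=1$. Put
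\[
\varepsilon_F(s):=|\delta|^{s-\frac12}.
\]
Additive measures are self-dual for $\psi$, and $d^\times t:=\zeta_F(1)\,dt/|t|$. Adelic measures are products of the local ones.

By \cite{Tate}, the expression
\[
Z^*(h,s):=\zeta_F(s)^{-1}\int_{F^\times}h(t)|t|^s\,d^\times t,\qquad h\in\cS(F),
\]
extends to an entire family of tempered distributions. If $\widehat h$ is the Fourier transform of $h$, then
\begin{equation}\label{eq:Tate}
Z^*(\widehat h,1-s)=\varepsilon_F(s)Z^*(h,s),\qquad \varepsilon_F(0)Z^*(h,0)=h(0).
\end{equation}
Globally, $\prod_v\varepsilon_{E_v}(s)=|D|^{\frac12-s}$ and $\zeta(s)=|D|^{\frac12-s}\zeta(1-s)$.

\subsection{Orthogonal groups}\label{ssec:groups}

Let $\langle\,,\rangle$ be the bilinear form $Q(\xi+\eta)-Q(\xi)-Q(\eta)$, and let $e_j$ be the standard basis vectors. The group $G:=\Or_{V_{\ell+1}}$ acts on the right on row vectors $(\xi,u,y)\in V_\ell\oplus\GG_a^2=V_{\ell+1}$. The stabilizer $P$ of the line through $e_{2\ell+2}$ is generated by $\Or_{V_\ell}$ and the elements
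\begin{align*}
m(a)&:(\xi,u,y)\longmapsto(\xi,au,a^{-1}y),&&a\in\GG_m,\\
n(\eta)&:(\xi,u,y)\longmapsto\big(\xi-u\eta,\,u,\,y+\langle\xi,\eta\rangle-uQ(\eta)\big),&&\eta\in V_\ell.
\end{align*}
Let $w_i$ exchange the two coordinates of the $i$th hyperbolic plane. For $\ell\ge1$, let $\tau$ exchange the last two planes:
\[
\tau:(x,u',y',u,y)\longmapsto(x,u,y,u',y'),\qquad x\in V_{\ell-1}.
\]
By Witt's theorem, the double cosets of $P$ in $G$ are represented by $1$, $\tau$ and $w_{\ell+1}=\tau w_\ell\tau$. Since $w_\ell\in P$, it follows that \emph{$P$ and $\tau$ generate $G$}, on points over $E$ or $F$. For $\ell=0$ the group is generated by $P$ and $w_1$.

\subsection{Schwartz spaces}\label{ssec:schwartz}

For a function $f$ on $X_\ell^\circ(F)$ and $u\in F^\times$, define the \emph{slice}
\[
f^{[u]}(x):=f(x,u,-Q(x)/u),\qquad x\in V_{\ell-1}(F).
\]
Let $\ell\ge2$. In the coordinates $(x,u)$, the $\Or_{V_\ell}(F)$-invariant measure on $X_\ell(F)$ is $dx\,du/|u|$. It is homogeneous of degree $2\ell-2>0$, so Schwartz functions on $V_\ell(F)$ are square integrable on the cone. The minimal representation $\sigma_\ell$ is a unitary representation of $G(F)$ on $L^2(X_\ell(F))$ in which $P(F)$ acts by
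\begin{align}\label{eq:Paction}
\begin{split}
\sigma_\ell(h)f(\xi)&=f(\xi h)\qquad(h\in\Or_{V_\ell}(F)),\\
\sigma_\ell(m(a))f(\xi)&=|a|^{\ell-1}f(a\xi),\\
\sigma_\ell(n(\eta))f(\xi)&=\psi(-\langle\xi,\eta\rangle)f(\xi);
\end{split}
\end{align}
see \cite{SW,GK25,KM,HKM}. This is all that we use about it. The Schwartz space $\cS(X_\ell(F))$ is its space of smooth vectors. For $\ell\ge3$ this is also the Braverman--Kazhdan Schwartz space; see \cite{GK25} and \cite[Theorem 1.5 and Example 7.10]{Hsu21}.

Let $R(g)\phi(\xi):=\phi(\xi g)$ be the action of $G(F)$ on $\cS(V_{\ell+1}(F))$. We need the following general fact.
\begin{itemize}
\item[$(*)$] If $\pi$ is an irreducible unitary representation of $G(F)$, then every nonzero continuous $G(F)$-map $\cS(V_{\ell+1}(F))\to\pi$ has image equal to the space $\pi^\infty$ of smooth vectors.
\end{itemize}
For nonarchimedean $F$, this holds because $\pi^\infty$ is irreducible \cite{Ber}. For archimedean $F$, the quotient of $\cS(V_{\ell+1}(F))$ by the kernel is a smooth Fr\'echet representation of moderate growth. It has the same Harish-Chandra module as $\pi^\infty$, since that module is irreducible. The Casselman--Wallach theorem \cite{Cas}, \cite[Chapter 11]{Wal} says that a Harish-Chandra module has only one such globalization, and $(*)$ follows.

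Let $\phi^\circ\in\cS(V_{\ell+1}(F))$ be $\one_{V_{\ell+1}(\OO)}$ or the Gaussian $\exp(-\pi[F:\RR]\sum_j\xi_j\bar\xi_j)$. For $\ell\ge1$ the basic function is
\[
b_\ell(\xi):=\int_{F^\times}\phi^\circ(\xi/t,0,t)|t|^{2-\ell}\,d^\times t,
\]
where the measure is the one attached to $\psi^0$. It is a $K$-Bessel function if $F$ is archimedean, and equals $\sum_{j\ge0}q^{j(\ell-2)}\one_{V_\ell(\OO)}(\varpi^{-j}\xi)$ otherwise. The space $\cS(X_1(F))$ is defined in \S\ref{sec:theta}. For $\ell\ge1$, the space $\cS(X_\ell(\A))$ is the restricted tensor product of the local spaces with respect to the $b_\ell$. At the infinite places we take the completed projective tensor product.

\section{The theta lift and the minimal representation}\label{sec:theta}

The Weil representation $\rho$ of $\SL_2(F)$ on $\cS(V_n(F))$ \cite{Weil} is given by
\begin{gather*}
\rho\begin{psmatrix}1&b\\0&1\end{psmatrix}\phi(\xi)=\psi(bQ(\xi))\phi(\xi),\qquad
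\rho\begin{psmatrix}t&0\\0&t^{-1}\end{psmatrix}\phi(\xi)=|t|^n\phi(t\xi),\\
\rho\begin{psmatrix}0&1\\-1&0\end{psmatrix}\phi(\xi)=\int_{V_n(F)}\phi(\eta)\psi(\langle\xi,\eta\rangle)\,d\eta.
\end{gather*}
It preserves the $L^2$-norm and commutes with $R$. For $\phi\in\cS(V_{\ell+1}(F))$ put
\[
\widehat\phi(\xi;u,z):=\int_F\phi(\xi,u,y)\psi(yz)\,dy,\qquad \partial\phi:=\widehat\phi(\,\cdot\,;0,0)\in\cS(V_\ell(F)).
\]
A check on the three generators gives the usual mixed model
\begin{equation}\label{eq:mixed}
\widehat{\rho(g)\phi}(\,\cdot\,;u,z)=\rho(g)\big[\widehat\phi(\,\cdot\,;(u,z)g)\big].
\end{equation}
In particular $\partial$ commutes with $\rho$.

Let $K$ be $\SL_2(\OO)$, $\mathrm{SO}(2)$ or $\mathrm{SU}(2)$, with volume $1$. Let $N\subset\SL_2(F)$ be the upper unipotent subgroup. We use the Haar measure $|t|^{-2}db\,d^\times t\,dk$ in the coordinates $\begin{psmatrix}1&b\\0&1\end{psmatrix}\begin{psmatrix}t&0\\0&t^{-1}\end{psmatrix}k$. Put
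\[
\phi^\natural(\xi,z):=\int_K\widehat{\rho(k)\phi}(\xi;0,z)\,dk,
\]
a Schwartz function on $V_\ell(F)\oplus F$. For $\ell\ge1$ and $\xi\in X_\ell^\circ(F)$, Getz's integral is
\begin{equation}\label{eq:I}
I\phi(\xi):=\int_{N\backslash\SL_2(F)}\widehat{\rho(g)\phi}(\xi;0,1)\,dg=\int_{F^\times}\phi^\natural(\xi/t,t)|t|^{2-\ell}\,d^\times t.
\end{equation}
It converges absolutely because $\xi\ne0$. If $\psi$ is standard, then $\phi^\circ$ is $K$-invariant by \eqref{eq:mixed}, and we have $\partial\phi^\circ=\phi^\circ$ and $I\phi^\circ=b_\ell$.

We record how $P$ and $\tau$ act. The operators $R(h)$, $R(m(a))$ and $R(n(\eta))$ replace $\phi^\natural(\xi,z)$ by
\begin{equation}\label{eq:Pnat}
\phi^\natural(\xi h,z),\qquad |a|\,\phi^\natural(\xi,az),\qquad \psi(-z\langle\xi,\eta\rangle)\,\phi^\natural(\xi,z),
\end{equation}
and likewise
\begin{equation}\label{eq:Ppartial}
\partial R(h)=R(h)\partial,\qquad \partial R(m(a))=|a|\,\partial,\qquad \partial R(n(\eta))=\partial.
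\end{equation}
For $\ell\ge1$ and $x\in V_{\ell-1}(F)$ define
\begin{equation}\label{eq:Psidef}
\Psi_\phi(x;z',z):=\int_F\phi^\natural\big((x,0,y),z\big)\psi(yz')\,dy.
\end{equation}
This is obtained from the $K$-average of $\phi$ by treating the last two planes in the same way. Hence
\begin{equation}\label{eq:Psi}
\Psi_\phi(x;z',0)=(\partial\phi)^\natural(x,z'),\qquad \Psi_{R(\tau)\phi}(x;z',z)=\Psi_\phi(x;z,z').
\end{equation}

\begin{lem}\label{lem:slice}
Let $\ell\ge1$, $\phi\in\cS(V_{\ell+1}(F))$ and $u\in F^\times$. Then $(I\phi)^{[u]}\in\cS(V_{\ell-1}(F))$, and
\[
(IR(\tau)\phi)^{[u]}=\rho(g_u)\,(I\phi)^{[-u]},\qquad g_u:=\begin{psmatrix}0&u^{-1}\\-u&0\end{psmatrix}.
\]
\end{lem}

\begin{proof}
For a $2\times2$ matrix $Y=(Y_{ij})$ put
\[
\Phi(x;Y):=\int_{F^2}\phi(x,Y_{11},y',Y_{21},y)\,\psi(y'Y_{12}+yY_{22})\,dy'dy.
\]
By \eqref{eq:mixed}, replacing $\phi$ by $\rho(g)\phi$ replaces $\Phi(\,\cdot\,;Y)$ by $\rho(g)[\Phi(\,\cdot\,;Yg)]$. Replacing $\phi$ by $R(\tau)\phi$ exchanges the rows of $Y$. Fourier inversion in the variable $Y_{12}=ub$ gives
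\[
\widehat\phi\big((x,u,-Q(x)/u);0,1\big)=|u|\int_F\psi(bQ(x))\,\Phi\Big(x;\begin{psmatrix}u&0\\0&1\end{psmatrix}\begin{psmatrix}1&b\\0&1\end{psmatrix}\Big)\,db.
\]
The right side is an integral over $N$. Applying this to $\rho(g)\phi$ and integrating over $N\backslash\SL_2(F)$, we get
\[
(I\phi)^{[u]}=|u|\int_{\SL_2(F)}\rho(g)\Big[\Phi\Big(\,\cdot\,;\begin{psmatrix}u&0\\0&1\end{psmatrix}g\Big)\Big]\,dg.
\]
This converges absolutely in $\cS(V_{\ell-1}(F))$. Indeed, the function in brackets is compactly supported in $g$ if $F$ is nonarchimedean. Otherwise it decreases rapidly in $g$, while $\rho$ has moderate growth.

For $R(\tau)\phi$ the matrix $\begin{psmatrix}u&0\\0&1\end{psmatrix}$ is replaced by $\begin{psmatrix}0&1\\u&0\end{psmatrix}$. Since $\begin{psmatrix}0&1\\u&0\end{psmatrix}g_u=\begin{psmatrix}-u&0\\0&1\end{psmatrix}$, the substitution $g\mapsto g_ug$ finishes the proof.
\end{proof}

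\begin{prop}\label{prop:onto}
Let $\ell\ge2$. Then $I$ maps $\cS(V_{\ell+1}(F))$ onto $\cS(X_\ell(F))$, and $I\circ R(g)=\sigma_\ell(g)\circ I$ for all $g\in G(F)$. In particular, $\sigma_\ell$ is the only unitary representation of $G(F)$ on $L^2(X_\ell(F))$ that satisfies \eqref{eq:Paction}.
\end{prop}

\begin{proof}
Write $\sigma=\sigma_\ell$ and let $\|\cdot\|$ be the norm of $L^2(X_\ell(F))$. Minkowski's inequality and the homogeneity of the measure give
\[
\|I\phi\|\le\int_{F^\times}\|\phi^\natural(\,\cdot\,,t)\|\,|t|\,d^\times t<\infty.
\]
So $I$ is a continuous map into $L^2(X_\ell(F))$. It is nonzero by Lemma \ref{lem:slice}'s integral formula, or directly by \eqref{eq:I}: one may choose $\phi$ so that $\phi^\natural$ is a positive multiple of the restriction of $\phi^\circ(\delta\,\cdot\,)$ in $\xi$ times a nonnegative function of $z$. Explicitly, take $\phi(\xi,u,y)=\phi^\circ(\xi A,\delta u,y)$, where $A$ multiplies the odd-numbered coordinates by $\delta$. Its Fourier transform in all even-numbered coordinates is a positive multiple of $\phi^\circ(\delta\,\cdot\,)$, so $\phi$ is $K$-invariant, and $\phi^\natural$ is nonnegative and positive near $0$. By \eqref{eq:Pnat}, the map $I$ is $P(F)$-equivariant.

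Let $H\subset P(F)$ be the subgroup preserving each of the lines $Fe_{2\ell}$ and $Fe_{2\ell+2}$. It is normalized by $\tau$. We claim that $\sigma|_H$ is irreducible. The group $H$ contains $n(\eta)$ for all $\eta\perp e_{2\ell}$, and these elements act as multiplication by all the additive characters of the coordinates $(x,u)$. An operator commuting with $\sigma(H)$ is therefore multiplication by a function. The group $H$ also contains the stabilizer of $Fe_{2\ell}$ in $\Or_{V_\ell}(F)$, which is transitive on the part $u\ne0$ of the cone. So the function is constant almost everywhere, and the claim follows. In particular, $I$ has dense image.

By Lemma \ref{lem:slice} and the unitarity of $\rho$, we have $\|IR(\tau)\phi\|=\|I\phi\|$. Since $P(F)$ and $\tau$ generate $G(F)$, the same holds with any $g\in G(F)$ in place of $\tau$. Hence $\sigma'(g)I\phi:=IR(g)\phi$ defines an action of $G(F)$ on $L^2(X_\ell(F))$ by unitary operators, and it agrees with $\sigma$ on $P(F)$. The operator $\sigma(\tau)^{-1}\sigma'(\tau)$ commutes with $\sigma(H)$, so it is a scalar. Thus $\sigma'=\chi\sigma$ for a character $\chi$ of $G(F)$ that is trivial on $P(F)$. But $\tau$ is conjugate to the exchange of the first two planes, which lies in $P(F)$ because $\ell\ge2$. So $\chi=1$. Surjectivity now follows from $(*)$.
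\end{proof}

As in \cite{Hsu26}, we define $\cS(X_1(F)):=I(\cS(V_2(F)))$, with the quotient topology. For archimedean $F$ and every $\ell\ge1$, the map $I$ is then an open surjection of Fr\'echet spaces. So a linear map on $\cS(X_\ell(F))$ is continuous as soon as its composite with $I$ is.

\section{Boundary maps}\label{sec:boundary}

\subsection{The map to the smaller cone}

\begin{lem}\label{lem:limit}
Let $\ell\ge2$, $f=I\phi$ and $x\in X_{\ell-1}^\circ(F)$. Then
\[
\lim_{a\to0}|a|^{\ell-2}\int_Ff(ax,0,ay)\psi(y)\,dy=I(\partial\phi)(x).
\]
\end{lem}

\begin{proof}
Insert \eqref{eq:I}; the double integral converges absolutely since $x\ne0$ and $a\ne0$. After the substitutions $t\mapsto at$ and $y\mapsto ty$, the expression under the limit becomes
\[
\int_{F^\times}\Psi_\phi(x/t;t,at)|t|^{3-\ell}\,d^\times t.
\]
The integrand decreases rapidly as $|t|\to0$ and as $|t|\to\infty$, uniformly in $a$. We may therefore set $a=0$, and \eqref{eq:Psi} gives the result.
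\end{proof}

For $\ell\ge2$ and $f\in\cS(X_\ell(F))$ we can now define
\begin{equation}\label{eq:ddef}
d_\ell f(x):=\varepsilon_F(\ell-2)^{-1}\lim_{a\to0}|a|^{\ell-2}\int_Ff(ax,0,ay)\psi(y)\,dy.
\end{equation}
This is a continuous map $\cS(X_\ell(F))\to\cS(X_{\ell-1}(F))$, and
\begin{equation}\label{eq:dI}
I\circ\partial=\varepsilon_F(\ell-2)\,d_\ell\circ I.
\end{equation}
If $\psi$ is standard, then $d_\ell b_\ell=b_{\ell-1}$. The next lemma serves only to match \eqref{eq:ddef} with the abstract definition used in \cite{Hsu26}.

\begin{lem}\label{lem:unique}
For $\ell\ge3$, the map $d_\ell$ is the unique continuous linear map $d:\cS(X_\ell(F))\to\cS(X_{\ell-1}(F))$ such that $db_\ell=b_{\ell-1}(\delta\,\cdot\,)$ and
\begin{equation}\label{eq:dequiv}
d\,\sigma_\ell(h)=\sigma_{\ell-1}(h)\,d,\qquad d\,\sigma_\ell(m(a))=|a|\,d,\qquad d\,\sigma_\ell(n(\eta))=d.
\end{equation}
\end{lem}

\begin{proof}
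The relations \eqref{eq:dequiv} for $d_\ell$ follow from \eqref{eq:Ppartial}, \eqref{eq:dI} and Proposition \ref{prop:onto}. By the uniqueness in that proposition, the dilation $f\mapsto f(\delta\,\cdot\,)$ carries the representation attached to $\psi^0$ to the one attached to $\psi$. This dilation is a multiple of $\sigma_\ell(m(\delta))$, so the Schwartz space does not depend on $\psi$. Moreover, $b_\ell(\delta\,\cdot\,)$ is fixed by the maximal compact subgroup of $G(F)$ that fixes $\phi^\circ$.

A change of variables in \eqref{eq:ddef} gives $d_{\ell,\psi}f(x)=d_{\ell,\psi^0}f(\delta x)$, whence $d_\ell b_\ell=b_{\ell-1}(\delta\,\cdot\,)$. By the Iwasawa decomposition and irreducibility, the $P(F)$-translates of $b_\ell$ span a dense subspace of $\cS(X_\ell(F))$. This gives uniqueness.
\end{proof}

\begin{rem}
For $\ell\ge3$, the map $d_\ell$ of \cite[\S3]{Hsu26} is an $\Or_{V_\ell}(F)$-equivariant map that depends only on the leading germ $\lim_{a\to0}|a|^{\ell-2}f(a\xi)$. It therefore satisfies \eqref{eq:dequiv}. Its normalization is written there as $d_\ell b_\ell=b_{\ell-1}$. When $\psi$ is not standard, this has to be read as $d_\ell b_\ell=b_{\ell-1}(\delta\,\cdot\,)$, because an equivariant map sends $b_\ell$ to a spherical vector of $\sigma_{\ell-1}$. This is also the normalization that enters the proof in \cite{Hsu26}, where \eqref{eq:dI} appears in Propositions 5.2 and 6.3. For $\ell=2$, the identification of germs with $\cS(X_1(F))$ is constructed in \cite[Propositions 5.5 and 6.5]{Hsu26} so that \eqref{eq:dI} holds. Thus our maps $d_\ell$ are the ones in Hsu's theorem.
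\end{rem}

\subsection{The scalar boundary maps}

Let $\ell\ge1$ and $f=I\phi$. Applying $Z^*$ in each variable, we obtain an entire function
\[
\cZ_\phi(s_1,s_2):=\frac{\varepsilon_F(0)}{\zeta_F(s_1)\zeta_F(s_2)}\int_{F^\times}\int_{F^\times}\phi^\natural(ae_{2\ell},t)|a|^{s_1}|t|^{s_2}\,d^\times a\,d^\times t,
\]
which depends continuously on $\phi$. It equals $1$ if $\psi$ is standard and $\phi=\phi^\circ$. By \eqref{eq:Psidef} and \eqref{eq:Psi}, the function $(\partial\phi)^\natural(0,\cdot)$ is the Fourier transform of $a\mapsto\phi^\natural(ae_{2\ell},0)$. So \eqref{eq:Tate} identifies the restrictions of $\cZ_\phi$ to the two axes:
\begin{equation}\label{eq:axes}
Z^*\big(\phi^\natural(0,\cdot),s\big)=\cZ_\phi(0,s),\qquad Z^*\big((\partial\phi)^\natural(0,\cdot),1-s\big)=\varepsilon_F(s)\cZ_\phi(s,0).
\end{equation}
On the other hand, \eqref{eq:I} and the substitution $a\mapsto at$ give, for $\mathrm{Re}(s)$ large,
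\begin{equation}\label{eq:Mellin}
M_f(s):=\varepsilon_F(0)\int_{F^\times}f(ae_{2\ell})|a|^s\,d^\times a=\zeta_F(s)\zeta_F(s+2-\ell)\,\cZ_\phi(s,s+2-\ell).
\end{equation}
Hence the entire function
\[
\mu_f(s):=\cZ_\phi(s,s+2-\ell)
\]
depends only on $f$.

Let $\bar f(a)$ be the average of $f(cae_{2\ell})$ over $|c|=1$. Let $L(a)$ be $-\log_q|a|$ if $F$ is nonarchimedean, and $-\log|a|$ otherwise. Mellin inversion in \eqref{eq:Mellin} yields an expansion
\begin{equation}\label{eq:germ}
\bar f(a)\sim\sum_\alpha\big(A_\alpha+B_\alpha L(a)\big)|a|^\alpha\qquad(a\to0).
\end{equation}
Here $-\alpha$ runs over the real poles of $\zeta_F(s)\zeta_F(s+2-\ell)$, and $B_\alpha=0$ unless the pole is double. For nonarchimedean $F$, this is the partial fraction expansion in $q^{-s}$. For archimedean $F$ one shifts the contour; integration by parts in the Tate integral shows that $M_f$ decreases rapidly in vertical strips.

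The scalar boundary maps are the following coefficients of the germ \eqref{eq:germ}.
\begin{itemize}
\item For $\ell\ge3$, put $c_\ell(f):=A_0/\zeta_F(2-\ell)$ if $\zeta_F$ is regular at $2-\ell$, and $c_\ell(f):=B_0/\Res_{s=2-\ell}\zeta_F(s)$ otherwise.
\item For $\ell=2$, put $c_2(f):=B_0$ and $a_2(f):=A_0$.
\item For $\ell=1$, put $d_1(f):=A_1/\zeta_F(-1)$ if $F\ne\CC$, and $d_1(f):=B_1/\Res_{s=-1}\zeta_F(s)$ if $F=\CC$. Also put $d_1'(f):=d_1(f(\,\cdot\,w_1))$.
\end{itemize}
These are the functionals of \cite[\S\S5--7]{Hsu26}, where our $c_\ell$ is called $c_\ell^\circ$ for $\ell\ge3$. Passing to the average $\bar f$ discards only terms of the germ on which the units act nontrivially.

\begin{lem}\label{lem:coeff}
We have $\mu_f(0)=c_\ell(f)$ if $\ell\ge3$, and $\mu_f(-1)=d_1(f)$ if $\ell=1$. If $\ell=2$, then
\[
\big(\mu_f(0),\,-\mu_f'(0)\big)=
\begin{cases}
\big(c_2(f),\ (c_2(f)-a_2(f))\log q\big)&\text{if $F$ is nonarchimedean},\\[2pt]
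\big(\tfrac12c_2(f),\ -\beta_Fc_2(f)-\tfrac12a_2(f)\big)&\text{if $F$ is archimedean},
\end{cases}
\]
where $\beta_F:=(1/\zeta_F)''(0)$.
\end{lem}

\begin{proof}
Put $r=s+\alpha$. Integrating a term of \eqref{eq:germ} over $|a|\le1$ shows that, at $s=-\alpha$, the function $M_f$ has the same principal part as
\[
A_\alpha\zeta_F(r)+B_\alpha q^{-r}\zeta_F(r)^2\qquad\text{or}\qquad \frac{2A_\alpha}{r}+\frac{2B_\alpha}{r^2},
\]
according as $F$ is nonarchimedean or not. In the second case $1/\zeta_F(r)=\frac r2(1+\beta_Fr)+O(r^3)$. Now divide by $\zeta_F(s)\zeta_F(s+2-\ell)$. The claims for $\ell\ne2$ follow by taking $\alpha=0$ and $\alpha=1$. For $\ell=2$ we find that, up to $O(s^2)$, the function $\mu_f(s)$ equals
\[
B_0q^{-s}+A_0(1-q^{-s})\qquad\text{or}\qquad\tfrac12(B_0+A_0s)(1+2\beta_Fs).\qedhere
\]
\end{proof}

\subsection{Adelic boundary maps}

The adelic maps $d_\ell$, $c_\ell$, $d_1$ and $d_1'$ are the tensor products of the local ones. These products make sense because $d_\ell b_\ell=b_{\ell-1}$ and $\mu_{b_\ell}=1$ at almost all places. For $f=\otimes f_v\in\cS(X_2(\A))$, following \cite[\S7]{Hsu26}, put
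\begin{align*}
a_2(f):={}&\sum_{v\mid\infty}\Big(-\beta_{E_v}c_2(f_v)-\tfrac12a_2(f_v)\Big)\prod_{v'\ne v}c_2(f_{v'})\\
&+\frac12\sum_{v\nmid\infty}(\log q_v)\big(c_2(f_v)-a_2(f_v)\big)\prod_{v'\ne v}c_2(f_{v'}).
\end{align*}
The sum is finite, and we extend $a_2$ by linearity and continuity. For a pure tensor $f$ write $\mu_f:=\prod_v\mu_{f_v}$. When $\ell=2$, Lemma \ref{lem:coeff} and the product rule give
\begin{equation}\label{eq:mu2}
\mu_f(0)=2^{-|\infty|}c_2(f),\qquad -\mu_f'(0)=2^{1-|\infty|}a_2(f).
\end{equation}

\section{Summation formula for the theta lift}\label{sec:global}

We now use the notation $\rho$, $R$, $\partial$, $\phi^\natural$, $\Psi_\phi$ and $I$ over $\A$, with $K=\prod_vK_v$. The identities \eqref{eq:Pnat}--\eqref{eq:Psi} are unchanged.

All questions of convergence are settled by one standard estimate. Let $h\in\cS(\A^k\oplus\A^r)$ and $t\in\A^\times$. The sum
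\begin{equation}\label{eq:estimate}
\sum_{\xi\in E^k}\ \sum_{z\in E^r-\{0\}}|h(\xi/t,tz)|
\end{equation}
decreases rapidly as $|t|\to\infty$, and is $O(|t|^{-r})$ as $|t|\to0$. If the terms with $\xi=0$ are omitted, it also decreases rapidly as $|t|\to0$. To see this, bound $h$ by a product of functions of $\xi$ and of $z$, use the compactness of the norm one idele class group, and count lattice points. The implied constants are bounded by continuous seminorms of the archimedean component of $h$.

For $\ell\ge0$ and $\phi\in\cS(V_{\ell+1}(\A))$ define
\[
T(\phi,s):=\int_{E^\times\backslash\A^\times}\ \sum_{\xi\in X_\ell(E)}\ \sum_{z\in E^\times}\phi^\natural(\xi/t,tz)\,|t|^{s+2-\ell}\,d^\times t.
\]
The vertex is included in the sum, and $X_0=\{0\}$. By \eqref{eq:estimate}, the integral converges absolutely for $\mathrm{Re}(s)$ large, and the terms with $\xi\ne0$ converge absolutely for all $s$. The terms with $\xi=0$ unfold to $Z(\phi,s+2-\ell)$, where
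\[
Z(\phi,s):=\int_{\A^\times}\phi^\natural(0,t)|t|^s\,d^\times t
\]
is a Tate integral. So $T(\phi,s)$ is meromorphic. Write $\CT$ for the constant term of a Laurent expansion. Unfolding the remaining terms and using \eqref{eq:I}, we obtain
\begin{equation}\label{eq:T}
T(\phi):=\CT_{s=0}T(\phi,s)=\sum_{\xi\in X_\ell^\circ(E)}I\phi(\xi)+\CT_{s=2-\ell}Z(\phi,s).
\end{equation}
The sum converges absolutely, and both terms are continuous in $\phi$.

The following lemma is the heart of the proof.

\begin{lem}\label{lem:key}
For $\ell\ge1$, the functional $\phi\mapsto T(\phi)+T(\partial\phi)$ on $\cS(V_{\ell+1}(\A))$ is invariant under $R(\tau)$.
\end{lem}

\begin{proof}
By continuity we may assume that $\phi$ is a pure tensor. Write $\xi=(x,u,y)$ with $x\in V_{\ell-1}(E)$, and split $T(\phi,s)$ according to whether $u$ vanishes.

The terms with $u\ne0$ give an entire function of $s$. Its value at $s=0$ is
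\begin{equation}\label{eq:open}
\sum_{u\in E^\times}\ \sum_{x\in V_{\ell-1}(E)}(I\phi)^{[u]}(x).
\end{equation}
Each $(I\phi)^{[u]}$ lies in $\cS(V_{\ell-1}(\A))$, by Lemma \ref{lem:slice} and because $b_\ell^{[u]}=\one_{V_{\ell-1}(\OO_v)}$ whenever $u\in\OO_v^\times$. By the same lemma, passing from $\phi$ to $R(\tau)\phi$ replaces $(I\phi)^{[u]}$ by $\rho(g_u)(I\phi)^{[-u]}$. The operator $\rho(g_u)$ is the Fourier transform followed by the rational dilation $x\mapsto x/u$. By Poisson summation it preserves the sum over $V_{\ell-1}(E)$. Hence \eqref{eq:open} is invariant.

In the terms with $u=0$, the point $x$ lies in $X_{\ell-1}(E)$ and $y\in E$ is arbitrary. By \eqref{eq:Psidef}, Poisson summation in $y$ gives
\[
\sum_{y\in E}\phi^\natural\big((x/t,0,y/t),tz\big)=|t|\sum_{z'\in E}\Psi_\phi(x/t;tz',tz).
\]
So these terms contribute the part $z\ne0$ of
\begin{equation}\label{eq:closed}
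\int_{E^\times\backslash\A^\times}\ \sum_{x\in X_{\ell-1}(E)}\ \sum_{(z',z)\in E^2-\{0\}}\Psi_\phi(x/t;tz',tz)\,|t|^{s+3-\ell}\,d^\times t,
\end{equation}
which converges absolutely for $\mathrm{Re}(s)$ large by \eqref{eq:estimate}. By the first identity in \eqref{eq:Psi}, the part $z=0$ of \eqref{eq:closed} is exactly $T(\partial\phi,s)$. By the second, $R(\tau)$ merely exchanges $z'$ and $z$, so it leaves \eqref{eq:closed} unchanged. Taking constant terms at $s=0$ completes the proof.
\end{proof}

It remains to treat $\ell=0$. For $\phi\in\cS(V_1(F))$, polar coordinates on $F^2$ and Fourier inversion give
\[
\int_{F^\times}\int_K\widehat\phi((0,t)k)\,|t|^2\,dk\,d^\times t=C_F\int_{F^2}\widehat\phi(u,z)\,du\,dz=C_F\int_F\phi(u,0)\,du.
\]
Taking $\widehat\phi=\phi^\circ$ shows that $C_F=\varepsilon_F(0)\zeta_F(2)$. Multiplying over all places, and putting $C:=|D|^{\frac12}\zeta(2)$, we get
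\begin{equation}\label{eq:bottom}
T(R(w_1)\phi)=Z(R(w_1)\phi,2)=C\,\partial\phi\qquad\text{for }\phi\in\cS(V_1(\A)).
\end{equation}

Let $\Lambda_{-1}$ be multiplication by $C$ on $\cS(V_0(\A))=\CC$. Define functionals on $\cS(V_{\ell+1}(\A))$ recursively by
\[
\Lambda_\ell:=T+\Lambda_{\ell-1}\circ\partial\qquad(\ell\ge0).
\]

\begin{thm}\label{thm:Lambda}
For every $\ell\ge0$, the functional $\Lambda_\ell$ is invariant under $R(\Or_{V_{\ell+1}}(E))$.
\end{thm}

\begin{proof}
We use induction on $\ell$. By \eqref{eq:Pnat}, the functional $T$ is $P(E)$-invariant. By \eqref{eq:Ppartial} and the inductive hypothesis, so is $\Lambda_{\ell-1}\circ\partial$. By \S\ref{ssec:groups}, only one further generator has to be considered.

If $\ell=0$, then $\Lambda_0=T+T\circ R(w_1)$ by \eqref{eq:bottom}, and this is invariant under $w_1$. If $\ell\ge1$, then
\[
\Lambda_\ell=(T+T\circ\partial)+\Lambda_{\ell-2}\circ\partial^2.
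\]
The first summand is invariant under $\tau$ by Lemma \ref{lem:key}. So is the second, because $\partial^2\phi(x)=\int_{\A^2}\phi(x,0,y',0,y)\,dy'dy$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

A completed projective tensor product of continuous surjections of Fr\'echet spaces is surjective \cite[Proposition 43.9]{Treves}. So Proposition \ref{prop:onto} shows that
\[
I:\cS(V_{\ell+1}(\A))\longrightarrow\cS(X_\ell(\A))
\]
is surjective and intertwines $R$ with $\sigma_\ell$. In view of Theorem \ref{thm:Lambda}, it is enough to prove that
\[
\Theta_\ell(f)=\Lambda_\ell(\phi)\qquad\text{for }f=I\phi.
\]

For $0\le i\le\ell$ put $\phi_i:=\partial^{\ell-i}\phi\in\cS(V_{i+1}(\A))$. Since $\prod_{j=i+1}^\ell|D|^{\frac52-j}=\lambda_i$, the relation \eqref{eq:dI} gives $I\phi_i=\lambda_if_i$ for $i\ge1$. In particular, the sums in \eqref{eq:Theta} converge absolutely. By \eqref{eq:T} and \eqref{eq:bottom},
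\begin{align}\label{eq:expand}
\begin{split}
\Lambda_\ell(\phi)={}&\sum_{i=1}^\ell\lambda_i\sum_{\xi\in X_i^\circ(E)}f_i(\xi)+\sum_{i=3}^\ell Z(\phi_i,2-i)\\
&+\CT_{s=0}\big(Z(\phi_2,s)+Z(\phi_1,1-s)\big)+\big(Z(\phi_0,2)+Z(R(w_1)\phi_0,2)\big).
\end{split}
\end{align}
We match the last three groups of terms with those of \eqref{eq:Theta}. By continuity we may assume that $\phi$ is a pure tensor. For $i\ge1$ let $\cZ_i:=\prod_v\cZ_{\phi_{i,v}}$, a finite product. Then \eqref{eq:axes} and the functional equation of $\zeta$ give
\[
Z(\phi_i,s)=\zeta(s)\cZ_i(0,s),\qquad Z(\phi_{i-1},1-s)=\zeta(s)\cZ_i(s,0),
\]
while by definition
\[
\cZ_i(s,s+2-i)=\lambda_i\mu_{f_i}(s).
\]

For $i\ge3$, Lemma \ref{lem:coeff} yields
\[
Z(\phi_i,2-i)=\lambda_i\zeta(2-i)\mu_{f_i}(0)=\lambda_i|D|^{i-\frac32}\zeta(i-1)\,c_i(f_i).
\]

For $i=2$ we have
\begin{align*}
\cZ_2(0,s)+\cZ_2(s,0)&=\lambda_2\big(2\mu_{f_2}(0)+s\mu_{f_2}'(0)\big)+O(s^2),\\
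\zeta(s)&=-|D|^{\frac12}\kappa\,s^{-1}+\kappa'+O(s).
\end{align*}
By \eqref{eq:mu2}, the constant term of the product is
\[
\lambda_2\Big(2\kappa'\mu_{f_2}(0)-|D|^{\frac12}\kappa\,\mu_{f_2}'(0)\Big)=2^{1-|\infty|}\lambda_2\Big(\kappa'c_2(f_2)+|D|^{\frac12}\kappa\,a_2(f_2)\Big).
\]

For $i=1$ we take $s=-1$. Since $\zeta(-1)=|D|^{\frac32}\zeta(2)$ and $\lambda_0=|D|^{\frac32}\lambda_1$, Lemma \ref{lem:coeff} yields
\[
Z(\phi_0,2)=\lambda_1\zeta(-1)\mu_{f_1}(-1)=\lambda_0\zeta(2)\,d_1(f_1).
\]
The same computation with $R(w_1)\phi_1$ in place of $\phi_1$ gives $Z(R(w_1)\phi_0,2)=\lambda_0\zeta(2)\,d_1'(f_1)$.

Thus \eqref{eq:expand} equals \eqref{eq:Theta}, and the theorem is proved.\qed

\end{document}
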